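\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Periodic orbits and their manifolds from eigenfunction intensities,\\
up to twice the Ehrenfest length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sums of eigenfunction intensities of a chaotic billiard, taken up to
wavenumber $k$, have been seen to display short periodic orbits. They are
expected to resolve about $k$ orbits, on a transverse scale $k^{-1/2}$. From
the same data we build another linear sum. We prove that it has an isolated
peak at every periodic orbit of a hyperbolic set whose instability multiplier
lies between $k$ and $k^{2-\epsilon}$, and that the exponent $2$ cannot be
raised. The peak gives the length to within $O(1/k)$, and the orbit and its
stable and unstable manifolds to within $k^{-1+\epsilon}$. Shorter orbits,
and macroscopic arcs of their manifolds, are reached through repetitions. In
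the stadium this separates $k^{2-2\epsilon}$ orbits, nearly as many as the
eigenstates used.
\end{abstract}
\maketitle

For half a century, periodic orbits have been the main means of comparing a
chaotic system with its quantum version. The trace formula expresses the level
density through them \cite{gutz}, and a Fourier transform of the levels
returns their lengths \cite{wintgen}.

The position of an orbit and its stable and unstable manifolds have to be
sought in the eigenfunctions. Bogomolny and Berry \cite{bogo} found the
contribution of one orbit to energy averaged densities, whose transverse scale
is $k^{-1/2}$ at wavenumber $k$. Paul and Uribe \cite{pu} proved a phase space
version for a fixed orbit. Nonnenmacher and Voros \cite{nv} described
eigenstates near a hyperbolic point, and wave functions on the linearized
manifolds were built from classical data in Refs.~\cite{scar}. Wisniacki and
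Vergini \cite{wv} went in the opposite direction. They summed the intensities
of stadium eigenfunctions with oscillating weights, and observed numerically
that the sum concentrates on a short orbit and, in phase space, along its
manifolds. They also argued that their sums stop at lengths
$L\simeq\ln k/h$, with $h$ the topological entropy. This means about $k$
orbits from about $k^2$ eigenstates.

Homoclinic actions were later extracted numerically from quantum data
\cite{homo}. Rigorous inverse results give the normal form of a fixed orbit
\cite{normal}, and in constant negative curvature there are exact relations
between eigenfunctions and sums over orbits \cite{az}. At long times, the
trace formula has been proved for Anosov flows up to a small multiple of
$\ln k$ \cite{jpt}, and for Anosov maps up to any multiple \cite{faure}. It
gives the sum over orbits without separating the terms. Wave packets have also
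been followed onto unstable manifolds up to the Ehrenfest time
\cite{packets}. To our knowledge, none of these results isolates individual
orbits from finitely many intensities beyond the limit of Ref.~\cite{wv}, or
locates them on a scale finer than $k^{-1/2}$.

In this letter we do both, with proofs, in any planar billiard that has
hyperbolic orbits. We test the intensities against the interference pattern of
two crossing beams. The resulting spectral function has a peak when one beam
lies on the stable manifold of an orbit and the other on its unstable
manifold. We compute the peak, extend the result to distant parts of the
manifolds, and count the orbits obtained in the stadium.

Consider a bounded billiard with a piecewise smooth wall. Its real orthonormal
Dirichlet eigenfunctions satisfy $(\nabla^2+k_n^2)\phi_n=0$. A trajectory is
\emph{regular} if it meets the wall only transversally, and only where the
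wall is $C^\infty$. We fix a compact, uniformly hyperbolic invariant set $K$
of the bounce map, made of regular trajectories. It may be a single orbit or a
horseshoe, and nothing is assumed about the motion outside it. A closed orbit
$\gamma$ of $K$, primitive or repeated, has length $L_\gamma$ and monodromy
eigenvalues $\Lambda^{\pm1}$ with $|\Lambda|>1$. The Ehrenfest length
corresponds to $|\Lambda|=k$. A quantity is \emph{negligible} if it is smaller
than every power of $1/k$.

The function of Ref.~\cite{wv} is
$\sum_{k_n<k}\phi_n^2\cos(k_nL_\gamma-\mathrm{const})$, smoothed in position.
The smoothing removes the short range oscillations of $\phi_n^2$, and these
are what we shall use. Take Cartesian axes and a point $(0,y_1)$ of the
billiard at distance at least $4d$ from the wall. Let $R$ be the square
$|x|\le d$, $|y-y_1|\le d$. A ray that crosses the line $x=0$ from left to
right is labelled by $(y,\eta)$, where $\eta$ is the sine of its angle with
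the $x$ axis. At wavenumber $\kappa$, a profile $f(y)$ defines the \emph{beam}
\begin{equation}
u_f(x,y)=\sqrt{\frac{\kappa}{2\pi}}\int
e^{i\kappa(y\eta+x\sqrt{1-\eta^2})}\,
\frac{\chi(\eta)\tilde f(\eta)}{(1-\eta^2)^{1/4}}\,d\eta,
\qquad
\tilde f(\eta)=\sqrt{\frac{\kappa}{2\pi}}\int e^{-i\kappa y\eta}f(y)\,dy .
\label{beam}
\end{equation}
The smooth real cutoff $\chi$ equals $1$ for $|\eta|\le1/2$ and $0$ for
$|\eta|\ge3/4$. A beam solves the free Helmholtz equation exactly. Choose a
window $a(y)$ and real functions $P(y),Q(y)$ with $P'\ne Q'$ on the support of
$a$. Put $f=ae^{i\kappa P}$ and $g=ae^{i\kappa Q}$, and define
\begin{equation}
Z=\pm\frac12\sum_{k/2<k_n\le k}\frac{e^{-ik_nL}}{k_n^2}
\int_R\phi_n^2\,
\bigl(\partial_xu_f\,\partial_y\bar u_g-\partial_yu_f\,\partial_x\bar u_g\bigr)
\,dx\,dy .
\label{Z}
\end{equation}
Here $\kappa=k_n$ in the $n$th term, and the sign is that of $Q'-P'$. The
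length $L$ and the curves $\eta=P'(y)$, $\eta=Q'(y)$ are free parameters. The
billiard enters only through its eigenvalues and its intensities in the small
square $R$.

A finite number of parameters is enough to locate an orbit. Fix
$0<\epsilon<1$, an integer $N\ge30/\epsilon$ and a constant $B$, and put
\[
\rho=k^{-1/N}.
\]
A \emph{cross} is a triple $(y_1,P,Q)$, where $P$ and $Q$ are polynomials in
$y-y_1$ of degree at most $N$, with $P(y_1)=Q(y_1)=0$ and
$P'(y_1)=Q'(y_1)=\eta_1$. It represents two curves through the point
$(y_1,\eta_1)$. It is \emph{admissible} if $(0,y_1)$ is at distance at least
$4d$ from the wall, $|\eta_1|\le1/4$, all coefficients are bounded by $B$, and
$|P''(y_1)-Q''(y_1)|\ge1/B$. With a cross we use the window
$a(y)=\alpha((y-y_1)/\rho)$. The smooth function $\alpha\ge0$ has integral $1$
and support in $[1,1+\delta]$, where $\delta$ is a small constant depending
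only on $d$ and $B$.

Suppose that $\gamma$ cuts the line at $(y_0,\eta_0)$. Write its local stable
and unstable manifolds as $\eta=S_s'(y)$ and $\eta=S_u'(y)$, with
$S_s(y_0)=S_u(y_0)=0$. The Taylor polynomials $P_\gamma,Q_\gamma$ of
$S_s,S_u$ of degree $N$ form the cross of $\gamma$. Along a free flight each
manifold is vertical at one point at most. By compactness, every closed orbit
of $K$ therefore has an admissible cross on some line, with $d$ and $B$
depending only on $K$ and $N$. We measure the mismatch between the trial
parameters and the orbit by the polynomial
\begin{equation}
\Delta(s,t)=k\bigl[(P-P_\gamma)(y_1+\rho s)-(Q-Q_\gamma)(y_1+\rho t)
-(L-L_\gamma)\bigr],
\label{delta}
\end{equation}
and write $\|\Delta\|$ for the largest modulus of its coefficients. Let $\nu$
be the number of points of $\gamma$ conjugate to the starting point, plus
twice the number of bounces.

\medskip\noindent
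\textbf{Theorem 1.} \emph{Let $\gamma$ be a closed orbit of $K$ with an
admissible cross and with}
\begin{equation}
k\le|\Lambda|\le k^{2-\epsilon}.
\label{range}
\end{equation}
\emph{For all lengths $L$ and admissible crosses such that
$|y_1-y_0|\le\rho$ and $\|\Delta\|\le1/\rho$,}
\begin{gather}
Z=e^{-i\pi(2\nu+1)/4}\Bigl(\frac{k}{2\pi}\Bigr)^{3/2}\rho^2\,
\Bigl|\frac{S_u''(y_0)-S_s''(y_0)}{\Lambda}\Bigr|^{1/2}
\bigl[J(\Delta)+O(\rho)\bigr],
\label{peak}\\
J(\Delta)=\int_{1/2}^1\sqrt\tau\iint\alpha(s)\alpha(t)\,
e^{i\tau\Delta(s,t)}\,ds\,dt\,d\tau .\nonumber
\end{gather}
\emph{Moreover, for every admissible cross and every real $L_1$,}
\begin{equation}
\int_{L_1}^{L_1+1}|Z|^2\,dL=O(k\rho^2).
\label{back}
\end{equation}
\emph{The implied constants are independent of $k$, $\gamma$, the line and the
trial parameters.}
\medskip

We first read the classical invariants off this peak. One has
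$|J(\Delta)|\le J(0)$. Equality forces $\tau\Delta(s,t)$ to be constant on an
open set, and hence $\Delta=0$. Also $J(\Delta)\to0$ as $\|\Delta\|\to\infty$.
Indeed, if a nonconstant coefficient exceeds $\|\Delta\|^{1/2}$, the $s$ or $t$
integral is $O(\|\Delta\|^{-1/(2N)})$ by van der Corput's lemma \cite{stein}.
Otherwise the constant term dominates and the $\tau$ integral is small.

It follows that the maximum of $|Z|$ over the region of Theorem 1 is attained
only where $\|\Delta\|=o(1)$. There the linear coefficients of $\Delta$ show
that $P_\gamma'(y_1)$ and $Q_\gamma'(y_1)$ both equal
$\eta_1+O(1/(k\rho))$. The two manifolds are transverse, so this locates the
orbit. The other coefficients then give the length and the manifolds. At the
maximum,
\begin{equation}
|L-L_\gamma|=O(k^{-1}),\qquad
|y_1-y_0|+|\eta_1-\eta_0|+
\sup_{|y-y_0|\le\rho}\bigl(|P'-S_s'|+|Q'-S_u'|\bigr)=O(k^{-1+1/N}).
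\label{precision}
\end{equation}
The height of the peak gives $|\Lambda|$ up to a factor $1+o(1)$, and its
phase gives $\nu$ modulo $4$. By Eq.~(\ref{back}), the peak exceeds the root
mean square of $Z$ by a factor of at least $k^{\epsilon/3}$.

Different orbits on the same line have disjoint regions. If two regions met,
the lengths would differ by $o(1)$ and the crossing points by
$O(1/(k\rho^2))$. Follow both orbits forward, and then backward, until the
expansion reaches $|\Lambda|^{1/2}$. This covers a whole period, during which
they stay within $O(k^{-\epsilon/2}\rho^{-2})=o(1)$ of each other. By
hyperbolicity they coincide.

An orbit with $|\Lambda|<k$ is treated by repeating it. If $m$ is the largest
integer with $|\Lambda|^m\le k^{2-\epsilon}$, then
$|\Lambda|^m>k^{1-\epsilon/2}$. Theorem 1 applies to the $m$th repetition with
the cutoff $\min(k,|\Lambda|^m)$. Thus every orbit of $K$ with
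$|\Lambda|\le k^{2-\epsilon}$ is located to within $O(k^{-1+\epsilon})$ by
states below $k$.

We now prove Theorem 1. We write each term of $Z$ as a product of two fluxes,
carry the two fluxes in opposite directions to the middle of the orbit, and
only then sum over $n$. Flux pairings and transfer operators between sections
are familiar from Refs.~\cite{transfer}. Normal forms along long orbits were
used by Faure \cite{faure}, and the Ehrenfest time was doubled by evolving in
both directions in Ref.~\cite{an}. Throughout, $k/4\le\kappa\le2k$, the norm
and scalar product of profiles are those of $L^2$, and $c,C$ denote positive
constants. We use without comment that there are $O(k^2)$ levels below $k$. We
also use that $\phi_n$ and its derivatives are polynomially bounded in $k_n$
away from the singular points of the wall.

For a profile supported in $|y-y_1|\le d/2$, define the flux
\begin{equation}
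b_n(f)=\frac1{2ik_n}\int_{y_1-d}^{y_1+d}
(\phi_n\partial_xu_f-u_f\partial_x\phi_n)\big|_{x=0}\,dy,\qquad\kappa=k_n .
\label{flux}
\end{equation}
For any solution $u$ of the Helmholtz equation at wavenumber $k_n$, the form
\[
\omega_u=(\phi_n\partial_xu-u\,\partial_x\phi_n)\,dy
-(\phi_n\partial_yu-u\,\partial_y\phi_n)\,dx
\]
is closed. Integration by parts in $\eta$ shows that $u_f$ is negligible,
relative to $\|f\|$, for $|x|\le d/4$ and $|y-y_1|\ge d$. We may therefore
move the line in Eq.~(\ref{flux}) and average over $|x|\le d/4$. Since
$\|\nabla\phi_n\|=k_n$, the Cauchy--Schwarz inequality gives
\begin{equation}
|b_n(f)|\le C\|f\| .
\label{bound}
\end{equation}

The two beams of an admissible cross pass through each other inside $R$. The
ray of $u_f$ that starts at $y_1+\rho s$ has ordinate
\[
y_1+\frac{x\eta_1}{(1-\eta_1^2)^{1/2}}
+\rho s\Bigl[1+\frac{xP''(y_1)}{(1-\eta_1^2)^{3/2}}\Bigr]+O(\rho^2),
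\qquad 1\le s\le1+\delta,
\]
and the same holds for $u_g$ with $Q$ in place of $P$. For small $\delta$, the
two bundles are thus a distance $c\rho$ apart on each vertical side of $R$.
Their order is opposite on the two sides, and they avoid the horizontal sides.
A beam and its derivatives are negligible at distances of order $\rho$ or more
from its rays, since each integration by parts in the double integral
(\ref{beam}) then gains $1/(k\rho^2)$.

Put $u=u_f$ and $v=\bar u_g$. Direct expansion gives
\[
\omega_u\wedge\omega_v=\phi_n^2\,du\wedge dv
+\tfrac12\,d(\phi_n^2)\wedge(v\,du-u\,dv).
\]
Products of $u$ and $v$ are negligible on $\partial R$. An integration by
parts then yields $\int_R\omega_u\wedge\omega_v=2\int_R\phi_n^2\,du\wedge dv$,
up to a negligible term. On the other hand $\omega_u=d\Pi$, with $\Pi$
negligible on the lower side of $R$, and so
$\int_R\omega_u\wedge\omega_v=\oint_{\partial R}\Pi\,\omega_v$. Suppose that
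$Q'>P'$. On the left side $v$ lies below $u$, where $\Pi$ is negligible. On
the right side it lies above $u$, where $\Pi=2ik_nb_n(f)$. The contour
integral is therefore $4k_n^2b_n(f)\overline{b_n(g)}$. For $Q'<P'$ its sign is
reversed. In both cases, up to a negligible term,
\begin{equation}
Z=\sum_{k/2<k_n\le k}e^{-ik_nL}\,b_n(f)\,\overline{b_n(g)} .
\label{product}
\end{equation}
This argument imitates Riemann's bilinear relations. That intensities can
determine field correlations linearly is known from phase space tomography
\cite{tomo}.

Sums like (\ref{product}) can be evaluated when no long path is involved. Call
a bounded family of profiles $f=f_\kappa$ \emph{slow} if
$\|\partial_\kappa^lf\|\le C_lk^{C-cl}$ for all $l$, and $\tilde f$ is
negligible for $|\eta|\ge1/2$. We claim that slow families satisfy, for
$k/2\le\kappa_0\le k$ and up to negligible terms,
\begin{align}
\sum_{|k_n-\kappa_0|\le1}|b_n(f)|^2&\le C\sup_\kappa\|f\|^2,
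\label{bessel}\\
\sum_{k/2<k_n\le k}b_n(f)\overline{b_n(g)}
&=\frac1{2\pi}\int_{k/2}^k\langle f,g\rangle\,d\kappa+O(1).
\label{sumrule}
\end{align}

To see this, multiply both families by a smooth function of $\kappa/k$,
supported in $[1/4,2]$ and equal to $1$ near $[1/2,1]$. The product
$b_n(f)\overline{b_n(g)}$ is the pairing of $\phi_n(\vec r)\phi_n(\vec r\,')$
with a distribution $\Xi(k_n)$ supported where both points lie on the segment.
By slowness, $\Xi(\kappa)$ differs from a function whose Fourier transform is
supported in $|t|\le d/2$ by a negligible term that decays rapidly in
$\kappa$. Let $w$ be a Schwartz function whose Fourier transform is supported
in the same interval. After even extension, $w\,\Xi$ is then a superposition
of $\cos\kappa t$ with $|t|\le d$, up to a negligible term.

For $|t|\le d$ the kernel $\sum_n\cos(k_nt)\phi_n(\vec r)\phi_n(\vec r\,')$
equals that of the free plane, by finite speed of propagation. We may thus
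replace the $\phi_n$ by the plane waves
$e^{-i\kappa(x\cos\theta+y\sin\theta)}$, with measure
$\kappa\,d\kappa\,d\theta/(2\pi)^2$. The flux of such a wave is
$(2\pi\cos\theta/\kappa)^{1/2}\tilde f(\sin\theta)$ if $\cos\theta>0$, and
zero otherwise, again up to negligible terms. Parseval's formula gives
\[
\sum_nw(k_n)\,b_n(f)\overline{b_n(g)}
=\frac1{2\pi}\int w(\kappa)\langle f,g\rangle\,d\kappa+\text{negligible}.
\]
Choose $W\ge0$ of this type, with integral $1$ and positive on $[-1,1]$. Then
$w=W(\kappa-\kappa_0)$ gives Eq.~(\ref{bessel}), in fact for every $\kappa_0$
once the families are cut off. Next let $w$ be the convolution of $W$ with the
indicator of $[k/2,k]$. Its difference from the indicator decays rapidly away
from the two endpoints, so by Eq.~(\ref{bessel}) it contributes $O(1)$. This
proves Eq.~(\ref{sumrule}).

The profiles of an admissible cross are slow, because $P$ and $Q$ are
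$O(\rho)$ on the window. Their squared norms are $O(\rho)$. Majorize the
indicator of $[L_1,L_1+1]$ by a function whose Fourier transform is supported
in $[-1,1]$. In the integral of the squared modulus of Eq.~(\ref{product}),
only pairs of levels at distance at most $1$ then remain. By
Eq.~(\ref{bessel}), each of the $O(k)$ unit intervals of wavenumbers
contributes $O(\rho^2)$. This proves Eq.~(\ref{back}).

To move a flux along $\gamma$ we use the standard calculus of Fourier integral
operators \cite{fio}, in the following form. Let
$\Phi:(q,p)\mapsto(y,\eta)$ be a canonical map defined near a marked point
where $q=y=0$. It has a generating function $S(y,q)$ or $S(y,p)$ that vanishes
there. Its Van Vleck operator is
\begin{equation}
\hat\Phi F(y)=\sqrt{\frac\kappa{2\pi}}\int e^{i\kappa S(y,q)}|S_{yq}|^{1/2}F(q)\,dq
\quad\text{or}\quad
\sqrt{\frac\kappa{2\pi}}\int e^{i\kappa S(y,p)}|S_{yp}|^{1/2}\tilde F(p)\,dp,
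\label{vv}
\end{equation}
with the amplitude cut off smoothly away from the marked point. These
operators are bounded. On functions concentrated in a small fixed phase space
neighborhood of the marked point, they are isometric, they do not depend on
the generating function, they compose as the maps do, and they transport the
amplitudes of smooth WKB states as half-densities. These statements hold up to
constant phase factors and errors $O(1/k)$ in norm, uniformly for maps in a
bounded subset of $C^\infty$. Below, $\sigma$ denotes any constant of modulus
one that is independent of $k$, $n$ and the profiles.

Place sections $j=0,\dots,j_\gamma$ along $\gamma$. The first and the last are
the line of observation, on which we set $y_0=0$. The others are short
perpendicular segments centered on $\gamma$, one shortly before and one
shortly after each bounce. Each has its own axes and its own flux $b_n^{(j)}$.
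By compactness of $K$ we can give them a common half-length, keep them four
half-lengths from the wall, and keep the slopes of both manifolds bounded on
them. We can also put them so near the bounces that a reflected plane wave
forms no caustic before the next section. Equations (\ref{bound}),
(\ref{bessel}) and (\ref{sumrule}) hold uniformly on all sections.

Let $\Phi_j$ be the Poincar\'e map from section $j$ to section $j+1$, and
$\ell_j$ the length of $\gamma$ between them. For $f$ concentrated near the
orbit in phase space,
\begin{equation}
b_n^{(j)}(f)=b_n^{(j+1)}(T_jf)+O(\|f\|/k),\qquad
T_j=\sigma e^{i\kappa\ell_j}\hat\Phi_j .
\label{step}
\end{equation}
Indeed, suppose that the step contains a bounce. Reflect each plane wave in
Eq.~(\ref{beam}) by the WKB series, taken to all orders and fixed by the
Dirichlet condition. Superposition gives a wave $u_{\rm out}$ that solves the
Helmholtz equation up to a negligible term, with $u_f+u_{\rm out}=0$ on the
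wall near the bounce. Both waves are negligible outside thin tubes around the
orbit. Apply Stokes' theorem to $\omega_{u_f}$ between section $j$ and the
wall, and to $\omega_{u_{\rm out}}$ between the wall and section $j+1$. The
wall terms cancel, because $\phi_n$ and $u_f+u_{\rm out}$ both vanish there.
So the fluxes through the two sections agree.

Near section $j+1$ the wave $u_{\rm out}$ moves forward. A Fourier transform
in the transverse variable $z$ then shows that it is a beam, up to a
negligible term. The phase of its component labelled by $\eta$ is
$\ell_j+S(z,\eta)$, where $S$ generates $\Phi_j$. Conservation of current in
ray tubes gives the leading amplitude of the profile as
$|\partial y/\partial z|^{1/2}=|S_{z\eta}|^{1/2}$. This is
Eq.~(\ref{step}). For a step without a bounce, the same argument applies to
$u_f$ itself.

Next we straighten the manifolds. On each section choose a unit unstable
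vector, and the stable vector whose symplectic product with it is $1$, making
the same choice for $j=0$ and $j=j_\gamma$. In these bases
$D\Phi_j=\mathrm{diag}(\lambda_j,\lambda_j^{-1})$. Put
$\Lambda_j=\lambda_0\cdots\lambda_{j-1}$, so that
$\Lambda_{j_\gamma}=\Lambda$. Hyperbolicity gives
$|\Lambda_{j+l}/\Lambda_j|\ge ce^{cl}$, and hence $j_\gamma=O(\ln k)$. The
local manifolds are uniformly smooth and uniformly transverse \cite{kh}.

To a point of the unstable manifold on section $j$, assign the limit $q$ of
$\lambda_{j-1}\cdots\lambda_{j-l}$ times the signed arc length of its $l$th
preimage, with indices taken cyclically. The derivative of $q$ is an infinite
product whose factors are $1+O(e^{-cl})$ together with all their derivatives.
Thus $q$ is a uniformly smooth parameter, and $\Phi_j$ multiplies it by
$\lambda_j$. In the same way we get a parameter $p$ on the stable manifold,
which $\Phi_j$ divides by $\lambda_j$.

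These parameters extend to canonical coordinates. Start from the linear
coordinates of the chosen basis. A shear $(q,p)\mapsto(q,p-\psi(q))$ followed
by a point transformation in $q$ turns the unstable manifold into the $q$
axis, with the right parameter. Then do the same for the stable manifold, with
$q$ and $p$ interchanged. The last two maps are tangent to the identity at the
origin, and therefore fix the $q$ axis pointwise. Call the resulting chart
$\Psi_j:(q,p)\mapsto(y,\eta)$. We have
\[
\Psi_{j+1}^{-1}\Phi_j\Psi_j=\mathrm{diag}(\lambda_j,\lambda_j^{-1})\,\Theta_j,
\]
where $\Theta_j$ fixes every point of both axes. The generating function of
$\Theta_j$ differs from $qp$ by a function that vanishes on both axes together
with its gradient. It therefore has the form
\begin{equation}
qp+q^2p^2\vartheta_j(q,p),
\label{nf}
\end{equation}
with $\vartheta_j$ uniformly smooth. This remainder is small on a state that
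is long in one direction and thin in the other.

Put $\mu=\rho^{-2}$. Our choice of $N$ gives $\mu^5\le k^{1/3}$ and
$k^{-\epsilon/2}\le\rho^{15}$. Call an amplitude $A(y)$, depending also on
$\kappa$, \emph{mild} if it is supported in a sufficiently small fixed
neighborhood of $0$ and
$|\partial_y^l\partial_\kappa^{l'}A|\le C_{ll'}\mu^{l+l'}k^{-l'}$. Consider
\begin{equation}
f=A_se^{i\kappa S_s},\qquad g=A_ue^{i\kappa S_u},
\label{mild}
\end{equation}
with $A_s,A_u$ mild. Let $p(y)$ and $q(y)$ be the parameters of the points of
the stable and unstable manifolds above $y$. Define $F$ and $G$ by
\[
\tilde F(p(y))\,|p'(y)|^{1/2}=A_s(y),\qquad G(q(y))\,|q'(y)|^{1/2}=A_u(y).
\]
Both $\tilde F$ and $G$ are mild. Neither manifold is vertical, so both forms
in Eq.~(\ref{vv}) are available for $\Psi_0$. Stationary phase in the second
and the first form gives, respectively,
$f=\sigma\hat\Psi_0F+O(\mu^2/k)$ and $g=\sigma\hat\Psi_0G+O(\mu^2/k)$.

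Let $D_\lambda F(q)=|\lambda|^{-1/2}F(q/\lambda)$, and set
$F_j=D_{\Lambda_j}F$ and $G_j=D_{\Lambda_j/\Lambda}G$. Choose a middle section
$j_*$ with $|\Lambda_{j_*}|$ comparable to $|\Lambda|^{1/2}$. We claim that
\begin{equation}
\|\hat\Theta_jF_j-F_j\|=O(\mu^5/k)\qquad(j\le j_*).
\label{linear}
\end{equation}
Make the unitary change of scale $p=p_1/\Lambda_j$, $q=\Lambda_jq_1/\kappa$.
By Eq.~(\ref{nf}), $\hat\Theta_jF_j$ becomes, apart from the cutoff,
\[
\frac1{\sqrt{2\pi}}\int
e^{iq_1p_1(1+qp\,\vartheta_j)}\,\bigl(1+O(qp)\bigr)\,\tilde F(p_1)\,dp_1,
\qquad qp=\frac{q_1p_1}\kappa .
\]
The function $F_j$ is the same integral without the terms in $qp$. On the
support of the cutoff $qp$ is small, so the $p_1$ derivative of the phase is
at least $|q_1|/2$ in modulus. Each integration by parts gains $\mu/|q_1|$,
and both functions are negligible in norm on $|q_1|\ge\mu^2$. On
$|q_1|\le\mu^2$ the upper bound in Eq.~(\ref{range}) gives
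\[
|q|\le C\mu^2|\Lambda|^{1/2}/k=o(1).
\]
So $F_j$ is concentrated near the origin, and the cutoff equals $1$ there. The
two integrands differ by $O(\mu^4/k)$ on this interval of length $2\mu^2$,
which proves Eq.~(\ref{linear}). A Fourier transform interchanges the roles of
$q$ and $p$. It shows that, for $j\ge j_*$, $G_j$ is concentrated near the
origin and $\hat\Theta_jG_j=\sigma G_j+O(\mu^5/k)$.

By the composition rule,
$T_j\hat\Psi_jF_j=\sigma e^{i\kappa\ell_j}\hat\Psi_{j+1}F_{j+1}+O(\mu^5/k)$
for $j<j_*$, and the same holds with $G_j$ for $j\ge j_*$. We insert this in
Eq.~(\ref{step}) and bound each error by Eq.~(\ref{bound}) on the section
where it arises. Errors are never propagated, which is why the rest of the
billiard plays no role. Put $f_*=\hat\Psi_{j_*}F_{j_*}$ and
$g_*=\hat\Psi_{j_*}G_{j_*}$, and let $L_*$ be the length of $\gamma$ up to
section $j_*$. For each single eigenfunction we obtain
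\begin{equation}
\begin{split}
b_n(f)&=\sigma e^{ik_nL_*}\,b_n^{(j_*)}(f_*)+O(E),\\
b_n(g)&=\sigma e^{-ik_n(L_\gamma-L_*)}\,b_n^{(j_*)}(g_*)+O(E),
\end{split}
\qquad E=\frac{\mu^5\ln k}{k}.
\label{meet}
\end{equation}

Up to errors $O(1/k)$, which can be absorbed in $E$, the families $f_*$ and
$g_*$ are slow. Write $f_*$ in the second form of Eq.~(\ref{vv}). The
integrand is supported in $|p|\le C|\Lambda|^{-1/2}\le Ck^{-1/2}$. For
$|y|\ge\rho$ we have $|\partial_pS|\ge c\rho$, and each integration by parts
gains $\mu|\Lambda|^{1/2}/(k\rho)\le\rho$. We may thus cut $f_*$ off smoothly
to $|y|\le2\rho$. There $S=O(\rho)$, so each $\kappa$ derivative gains a
factor $O(\rho)$. The directions of $f_*$ are near $\eta=0$, because $F_{j_*}$
is concentrated near the origin. For $g_*$ use the first form of
Eq.~(\ref{vv}).

Now multiply the first line of Eq.~(\ref{meet}) by the conjugate of the
second, and sum over the $O(k^2)$ levels. By Eq.~(\ref{bessel}) and the
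Cauchy--Schwarz inequality, the errors add up to
$O(Ek^{3/2}+E^2k^2)=O(\mu^5k^{1/2}\ln k)$. To the main term we apply
Eq.~(\ref{sumrule}), with
\[
\langle f_*,g_*\rangle+O(1/k)=\langle D_\Lambda F,G\rangle
=\sqrt{\frac{\kappa}{2\pi|\Lambda|}}\iint
e^{i\kappa qp/\Lambda}\tilde F(p)\overline{G(q)}\,dp\,dq .
\]
The result is
\begin{multline}
\sum_{k/2<k_n\le k}e^{-ik_nL_\gamma}b_n(f)\overline{b_n(g)}
=\frac{\sigma}{(2\pi)^{3/2}|\Lambda|^{1/2}}\int_{k/2}^k\!\sqrt\kappa\iint
A_s(y)\overline{A_u(z)}\,|p'(y)q'(z)|^{1/2}\\
\times e^{i\kappa p(y)q(z)/\Lambda}\,dy\,dz\,d\kappa
+O(\mu^5k^{1/2}\ln k).
\label{master}
\end{multline}

To identify $\sigma$, let $T$ be the product of the $T_j$ around $\gamma$. The
estimates above also give
$\langle Tf,g\rangle=\sigma e^{i\kappa L_\gamma}\langle D_\Lambda F,G\rangle+O(E)$,
with the same $\sigma$, when $\gamma$ is fixed and $k\to\infty$. Here we take
$A_s=A_u$ fixed, of very small support, and equal to $1$ near $0$. In this
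limit $T$ is the usual Van Vleck propagator, with kernel
$e^{-i\pi(2\nu+1)/4}(\kappa|\ell_{yz}|/2\pi)^{1/2}e^{i\kappa\ell(z,y)}$, where
$\ell(z,y)$ is the length of the nearby path from $y$ to $z$ \cite{gutz}. The
quadratic part of $\ell(z,y)+S_s(y)-S_u(z)$ is
$(y^2/\Lambda-2yz+z^2/\Lambda)/(2M_{12})$, where $M$ is the monodromy matrix.
This form has signature zero, as does $qp/\Lambda$. Stationary phase on the
two sides gives terms of size $k^{-1/2}\gg E$, and shows that
$\sigma=e^{-i\pi(2\nu+1)/4}$.

We return to the cross of Theorem 1. Subtract the constants
$(P-P_\gamma)(y_1)$ and $(Q-Q_\gamma)(y_1)$ from $P$ and $Q$. Together with
$e^{-i\kappa(L-L_\gamma)}$ they produce the factor
$e^{i\kappa\Delta(0,0)/k}$, which we include in $A_s$. On the window, the
$l$th derivatives of $k(S_s-P_\gamma)$ and $k(S_u-Q_\gamma)$ are
$O(\rho^{1-l})$, because $k\rho^N=1$. Since $\|\Delta\|\le1/\rho$, the profiles
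have the form (\ref{mild}) with mild amplitudes. By Eq.~(\ref{product}), $Z$
is then the left side of Eq.~(\ref{master}).

Substitute $\kappa=k\tau$, $y=y_1+\rho s$ and $z=y_1+\rho t$. The phase of
$A_s\overline{A_u}$ is $\tau\Delta(s,t)+O(\rho)$, and
$\kappa pq/\Lambda=O(\rho^2)$. Since $\Psi_0$ is canonical,
$|p'(y)q'(z)|=|S_u''(0)-S_s''(0)|+O(\rho)$. The remainder in
Eq.~(\ref{master}), divided by $k^{3/2}\rho^2|\Lambda|^{-1/2}$, is
$O(\rho^{-12}k^{-\epsilon/2}\ln k)=O(\rho)$. This gives Eq.~(\ref{peak}) and
completes the proof of Theorem 1.

So far the manifolds have been seen in a shrinking neighborhood of the orbit.
The same function also detects arcs of fixed size, arbitrarily far along the
manifolds, in a square that the orbit need not visit.

\medskip\noindent
\textbf{Theorem 2.} \emph{Fix a regular hyperbolic closed orbit $\gamma$ and
$0<\epsilon<1/2$. Near $y_1$, let $\eta=S_s'(y)$ be an arc of its global
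stable manifold with regular future, and $\eta=S_u'(y)$ an arc of its global
unstable manifold with regular past. Suppose that $S_s'(y_1)$ and $S_u'(y_1)$
are different and of modulus at most $1/4$. Then there are an open interval
$I\ni y_1$, a constant $L_0$ and smooth positive functions $w_s,w_u$ on $I$,
all independent of $k$, with the following property. Fix
$a\in C_0^\infty(I)$ with $a\ge0$, smooth real functions $\Delta_s,\Delta_u$
and a real number $\Delta_0$. Take}
\[
P=S_s+\Delta_s/k,\qquad Q=S_u+\Delta_u/k,\qquad L=L_0+mL_\gamma+\Delta_0/k,
\]
\emph{where $m$ is an integer with
$k^{1+\epsilon}\le|\Lambda|^m\le k^{2-\epsilon}$. Then, as $k\to\infty$,}
\begin{equation}
\Bigl(\frac{2\pi}k\Bigr)^{3/2}|\Lambda|^{m/2}\,|Z|\longrightarrow
\Bigl|\int_{1/2}^1\sqrt\tau\iint(aw_s)(y)\,(aw_u)(z)\,
e^{i\tau[\Delta_s(y)-\Delta_u(z)-\Delta_0]}\,dy\,dz\,d\tau\Bigr| .
\label{global}
\end{equation}
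\medskip

The right side is largest exactly when the bracket in the exponent vanishes on
the support. In that case the trial curves coincide there with the manifolds.
Any fixed deformation of a curve on the scale $1/k$ lowers the limit.

For the proof, take $I$ so short that the two beams pass through each other in
$R$. Then Eq.~(\ref{product}) holds. Equation (\ref{step}) is valid along any
regular trajectory. If $I$ is short enough, a fixed number of steps carries
$f$ forward to a section of $\gamma$, where it lies on a small arc of the
local stable manifold. Since amplitudes are transported as half-densities, it
arrives as $\sigma e^{i\kappa L'}\hat\Psi_0F+O(1/k)$. Here $L'$ is a constant,
$p(y)$ is the coordinate of the point of arrival, and
$\tilde F(p(y))|p'(y)|^{1/2}=a(y)e^{i\kappa\Delta_s(y)/k}$. Carry $g$ backward
in the same way. The two constant lengths define $L_0$, and we set
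$w_s=|p'|^{1/2}$ and $w_u=|q'|^{1/2}$. Now apply Eq.~(\ref{master}) to the
$m$th repetition of $\gamma$. The term $\kappa pq/\Lambda^m$ is
$O(k^{-\epsilon})$, and Eq.~(\ref{global}) follows.

Finally, we ask how much classical information has been gained. In the full
Bunimovich stadium, for every $0<\epsilon<1/2$, \emph{the set $K$ can be chosen
so that for all large $k$ at least $k^{2-2\epsilon}$ geometrically distinct
closed orbits satisfy Eq.~(\ref{range})}.

We use the known fact that the stadium has a Young structure
\cite{young,stadium}. This means that there is a compact set $Y$ of regular
points, formed by the intersections of a family of stable curves with a family
of unstable curves, which has positive length on each of the latter. Up to a
null set, $Y$ is a disjoint union of countably many subrectangles $Y_i$ that
cross it in the stable direction. After a number of bounces depending only on
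$i$, each $Y_i$ is mapped onto a subrectangle that crosses $Y$ in the unstable
direction. These returns are uniformly hyperbolic and have bounded distortion.

Consequently each word $w$ in the letters $i$ codes a periodic point. Its
multiplier $|\Lambda_w|$ is comparable to the inverse of the unstable length
of the set of points with itinerary $w$, and
$|\Lambda_{ww'}|\le C|\Lambda_w\Lambda_{w'}|$ with $C\ge1$. The sum of
$|\Lambda_w|^{-1}$ over words of $l$ letters thus lies between two positive
constants, while $|\Lambda_w|\ge ce^{cl}$. Given $\beta<1$, we can therefore
find a large $l$ and a finite set $\mathcal W$ of words of $l$ letters such
that
\[
\sum_{w\in\mathcal W}(C|\Lambda_w|)^{-\beta}\ge1 .
\]
Let $K$ be the horseshoe of all concatenations of these words.

Let $\mathcal N(X)$ count the finite sequences from $\mathcal W$, including
the empty one, with $\prod(C|\Lambda_w|)\le X$. Then
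$\mathcal N(X)\ge\sum_{w\in\mathcal W}\mathcal N(X/(C|\Lambda_w|))$, and
induction gives $\mathcal N(X)\ge cX^\beta$ for $X\ge1$. Take
$X=k^{2-\epsilon}$. By the upper bound on $\sum|\Lambda_w|^{-1}$, only
$O(k\ln k)$ of these sequences have multiplier below $k$. A sequence is
determined by its periodic point and its number of letters, so each geometric
orbit occurs $O(\ln^2k)$ times. Taking $\beta$ close to $1$ proves the claim.

The set $K$ has at most $e^{(h+o(1))L}$ closed orbits shorter than $L$. All
but a vanishing fraction of the orbits just counted therefore have
\begin{equation}
L_\gamma>(2-3\epsilon)\,\frac{\ln k}{h}.
\end{equation}
This doubles the length reached in Ref.~\cite{wv} and nearly squares the
number of orbits.

The range of Theorem 1 is also the largest possible: \emph{the theorem is
false if $k^{2-\epsilon}$ is replaced by $k^{2+\epsilon}$}. Take a large box
containing three unit discs, labelled $1,2,3$ and centered at $(-2,0)$,
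$(2,0)$ and $(0,H)$, with $H\ge4$. The trajectories trapped between the discs
form a hyperbolic set, coded by the sequences of labels with no immediate
repetition \cite{morita}. Let $\gamma_0$ be the orbit $12$, of length $4$ and
multiplier $\Lambda_0$. Let $\gamma_m$ be the orbit $(12)^m3$.

The orbit $\gamma_m$ shadows the homoclinic orbit $\cdots12\,3\,12\cdots$ with
exponential accuracy. Hence its multiplier is comparable in modulus to
$\Lambda_0^m$. In the middle of its passage between discs $1$ and $2$ it cuts
$x=0$ within $O(\Lambda_0^{-m/2})$ of $\gamma_0$. Its length is
$4m+\ell(H)+O(\Lambda_0^{-m/2})$, locally uniformly in $H$. The function
$\ell$ is thus continuous, and adding the shortest possible flights gives
$\ell(H)\ge2H-6$. So we can fix $H$ with $\ell(H)=4l$ for an integer $l$.

Choose $k$ by $\Lambda_0^m=k^{2+\epsilon/2}$, and compare $\gamma_m$ with the
$(m+l)$th repetition of $\gamma_0$. Their lengths and crossing points differ
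by $o(1/k)$. So do their functions $S_s$ and $S_u$, because the invariant
laminations of a hyperbolic set of a smooth surface map are Lipschitz
\cite{pt}. The same trial parameters therefore give $\|\Delta\|=o(1)$ for both
orbits. There are no conjugate points, and one orbit has an odd number of
bounces while the other has an even number. Equation (\ref{peak}) would assign
opposite signs to the same value of $Z$, which is a contradiction.

These results have definite limits. The example concerns the function
(\ref{Z}), and does not exclude other ways of reaching longer orbits, such as
first reconstructing the wall. Theorem 1 covers the orbits of a fixed
hyperbolic set, so it leaves out bouncing ball orbits and orbits that come
arbitrarily close to singularities. It shows that each orbit produces its own
peak, but not that every large value of $Z$ comes from an orbit;
Eq.~(\ref{back}) says only that large values are rare. The Heisenberg length,
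of order $k$, is still far away.

In conclusion, one linear sum of eigenfunction intensities displays periodic
orbits and their nonlinear stable and unstable manifolds almost to the
accuracy of a wavelength, and up to twice the Ehrenfest length. In the
stadium, the number of orbits separated in this way matches the number of
eigenstates used, up to an arbitrarily small power of $k$.

\begin{thebibliography}{99}
\bibitem{gutz} M. C. Gutzwiller, J. Math. Phys. \textbf{12}, 343 (1971);
\emph{Chaos in Classical and Quantum Mechanics} (Springer, New York, 1990).
\bibitem{wintgen} D. Wintgen, Phys. Rev. Lett. \textbf{58}, 1589 (1987).
\bibitem{bogo} E. B. Bogomolny, Physica D \textbf{31}, 169 (1988);
M. V. Berry, Proc. R. Soc. London A \textbf{423}, 219 (1989).
\bibitem{pu} T. Paul and A. Uribe, Commun. Math. Phys. \textbf{175}, 229
(1996).
\bibitem{nv} S. Nonnenmacher and A. Voros, J. Phys. A \textbf{30}, 295 (1997).
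\bibitem{scar} L. Kaplan and E. J. Heller, Phys. Rev. E \textbf{59}, 6609
(1999); E. G. Vergini and G. G. Carlo, J. Phys. A \textbf{34}, 4525 (2001).
\bibitem{wv} D. A. Wisniacki and E. Vergini, \emph{Classical invariants and
the quantum-classical link}, arXiv:nlin/0011029.
\bibitem{homo} D. A. Wisniacki, E. Vergini, R. M. Benito, and F. Borondo,
Phys. Rev. Lett. \textbf{94}, 054101 (2005).
\bibitem{normal} V. Guillemin, Duke Math. J. \textbf{83}, 287 (1996);
S. Zelditch, Geom. Funct. Anal. \textbf{8}, 179 (1998); A. Iantchenko,
J. Sj\"ostrand, and M. Zworski, Math. Res. Lett. \textbf{9}, 337 (2002).
\bibitem{az} N. Anantharaman and S. Zelditch, Ann. Henri Poincar\'e
\textbf{8}, 361 (2007).
\bibitem{jpt} D. Jakobson, I. Polterovich, and J. A. Toth,
arXiv:math/0612250; J. Moy, arXiv:2610.09046.
\bibitem{faure} F. Faure, Ann. Inst. Fourier \textbf{57}, 2525 (2007).
\bibitem{packets} R. Schubert, R. O. Vallejos, and F. Toscano, J. Phys. A
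\textbf{45}, 215307 (2012); R. Taboada, arXiv:2602.22834.
\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University
Press, Princeton, 1993), Chap. VIII.
\bibitem{transfer} E. B. Bogomolny, Nonlinearity \textbf{5}, 805 (1992);
J. Sj\"ostrand and M. Zworski, J. Math. Pures Appl. \textbf{81}, 1 (2002).
\bibitem{an} N. Anantharaman and S. Nonnenmacher, Ann. Inst. Fourier
\textbf{57}, 2465 (2007).
\bibitem{tomo} M. G. Raymer, M. Beck, and D. F. McAlister, Phys. Rev. Lett.
\textbf{72}, 1137 (1994). For phase space distributions of Helmholtz fields
see K. B. Wolf, M. A. Alonso, and G. W. Forbes, J. Opt. Soc. Am. A
\textbf{16}, 2476 (1999).
\bibitem{fio} J. J. Duistermaat, Commun. Pure Appl. Math. \textbf{27}, 207
(1974); V. Guillemin and S. Sternberg, \emph{Semi-Classical Analysis}
(International Press, Boston, 2013); M. Zworski, \emph{Semiclassical Analysis}
(American Mathematical Society, Providence, 2012).
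\bibitem{kh} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern
Theory of Dynamical Systems} (Cambridge University Press, Cambridge, 1995),
Chap. 6.
\bibitem{young} L.-S. Young, Ann. of Math. \textbf{147}, 585 (1998),
properties (P1)--(P5).
\bibitem{stadium} R. Markarian, Ergodic Theory Dynam. Systems \textbf{24}, 177
(2004); N. Chernov and H.-K. Zhang, Nonlinearity \textbf{18}, 1527 (2005).
\bibitem{morita} T. Morita, Trans. Amer. Math. Soc. \textbf{325}, 819 (1991).
\bibitem{pt} J. Palis and F. Takens, \emph{Hyperbolicity and Sensitive Chaotic
Dynamics at Homoclinic Bifurcations} (Cambridge University Press, Cambridge,
1993), Appendix 1.
\end{thebibliography}
\end{document}
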